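\documentclass[prd,preprint]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Scalar Phantoms at Strong Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A scalar gauge singlet can be collisional dark matter if it is
light or, it has been hoped, if it is strongly coupled. We close
the second possibility. With the theory defined on a lattice, we
prove that for every value of the bare self-coupling, infinity
included, the scattering length lies between $0$ and $3/(\pi m)$,
up to an explicit cutoff correction. A threshold cross section of
$1\ \mbox{cm}^2/\mbox{g}$ then requires $m\lesssim0.17$ GeV. For
this model the limit is stronger than the recent S-matrix
bootstrap limit, and it does not assume weak coupling. We also
show, at one loop, that no number of additional singlets with
quartic couplings can raise the elastic cross section above the
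largest value that one singlet can reach.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Collisions among dark matter particles carry heat into the center
of a halo and lower the density there, as Spergel and
Steinhardt~\cite{SS} pointed out. The effect is of astrophysical
interest when the cross section per unit mass, $\sigma/m$, is
between about $0.1$ and $10\ \mbox{cm}^2/\mbox{g}$~\cite{TY}.
Since $1\ \mbox{cm}^2/\mbox{g}=4.58\times10^3\ \mbox{GeV}^{-3}$,
this asks for a very large amplitude unless the particle is light.

The most economical candidates are the ``scalar phantoms'' of
Silveira and Zee~\cite{SZ}. These are real gauge singlets $X_a$,
odd under a $Z_2$ symmetry, with the potential
\begin{equation}
\frac12 m_{0a}^2X_a^2+\frac1{4!}\lambda_{abcd}X_aX_bX_cX_d
+\frac14\rho_{ab}X_aX_b\,\varphi^\dagger\varphi ,
\label{general}
\end{equation}
where $\varphi$ is the Higgs doublet and indices are summed. They
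were considered as collisional dark matter in
Refs.~\cite{Bento,BPV,HZ}. Holz and Zee~\cite{HZ} found that a
single phantom has the right thermal abundance for $m\sim m_H/2$,
and that the couplings then needed for collisions are too large
for perturbation theory. They judged this case marginal and
expected simple generalizations to do better. Two questions were
thus left open. How large can $\sigma$ be at strong coupling? And
does it help to have many phantoms?

Later studies of the model impose perturbativity and arrive at
$m\lesssim0.1$ GeV~\cite{McD,Campbell}, which leaves the first
question untouched. Unitarity alone gives
$m\lesssim12$ GeV~\cite{Hui}. Chen, Wang and Zhou~\cite{CWZ} have
recently lowered this to $0.29$ GeV, for
$\sigma/m=10^{-24}\ \mbox{cm}^2/\mbox{GeV}$, with a numerical
S-matrix bootstrap that limits the threshold amplitude to
$|{\cal M}|\lesssim(4\pi)^2\approx158$. They assume weak coupling
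below a cutoff. Some such input is needed, because analyticity and
unitarity allow an arbitrarily large attractive amplitude. For a
repulsive amplitude without bound states these principles give
$|{\cal M}|\lesssim32\pi\times1.7\approx171$~\cite{LM,Paulos}.

In this note we show that the self-coupling of a single phantom,
however strong, produces a repulsive amplitude with
\begin{equation}
|{\cal M}|\le96,\qquad
\sigma=\frac{|{\cal M}|^2}{128\pi m^2}\le\frac{72}{\pi m^2},
\label{headline}
\end{equation}
apart from a correction of relative order $m^2/\Lambda^2$, where
$\Lambda$ is the cutoff. We then answer the second question at the
level of the one-loop renormalization group.

Our tools come from the study of triviality. Bounds on the
off-shell coupling that hold for all bare couplings go back to
Glimm and Jaffe~\cite{GJ}, Aizenman~\cite{Aiz} and
Fr\"ohlich~\cite{Fro}. Aizenman and Duminil-Copin~\cite{ADC}
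proved that the continuum limit is free, but their constants are
unspecified and give no number at finite $\Lambda$. L\"uscher and
Weisz~\cite{LW} estimated the largest renormalized coupling by
joining series expansions to perturbation theory. Gupta, Patel and
Sharpe~\cite{GPS} used correlation inequalities to fix the sign of
scattering amplitudes in QCD. What we add is a sharpening of
Aizenman's tree-graph inequality and its evaluation on the mass
shell, with all constants explicit.

\section{Strongly coupled phantom}
\label{sec:model}

Take one field $X$ and set the Higgs coupling aside until
Sec.~\ref{sec:numbers}. To give strong coupling a meaning we put
the theory on a four-dimensional hypercubic lattice of spacing
$1/\Lambda$. In units with $\Lambda=1$ the action is
\begin{equation}
S=\sum_x\Big[\frac12\sum_{\mu=0}^3(X_{x+\hat\mu}-X_x)^2
+\frac12m_0^2X_x^2+\frac14\eta X_x^4\Big].
\label{action}
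\end{equation}
We allow any $\eta>0$ and any $m_0^2$ in the massive symmetric
phase, where $X$ is stable. We also allow the limit $\eta=\infty$,
in which $X_x$ takes only two values.

Let $G(x,y)=\langle X_xX_y\rangle$, and let $G_4$ be the connected
four-point function. With $x_1$ at the origin, project on zero
spatial momentum:
\begin{equation}
C(t)=\sum_{x^0=t}G(x_1,x),\qquad
U(T)=\sum_{x_3^0=0}\ \sum_{x_2^0=x_4^0=T}G_4(x_1,x_2,x_3,x_4).
\end{equation}
Positivity of the transfer matrix gives
$C(t)=\int d\nu(E)\,e^{-E|t|}$ with $d\nu\ge0$. To say that $X$
creates a particle of mass $m$ is to say that the support of $\nu$
begins at $E=m$ with a delta function, of weight $z>0$. Then
$e^{m|t|}C(t)$ decreases to $z$ as $|t|$ grows.

The weight $z$ is limited by the infrared bound~\cite{FSS}, which
states that $\tilde G(p)\le1/\sum_\mu2(1-\cos p_\mu)$ for all
$\eta$. At $p=(\pi,0,0,0)$ the left side equals
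$\sum_t(-1)^tC(t)=\int d\nu(E)\tanh(E/2)$, so that
\begin{equation}
z\le\frac14\coth\frac m2 .
\label{ir}
\end{equation}

The scattering length $a_0$, taken positive for repulsion, is
obtained from
\begin{equation}
\frac{4\pi a_0}{m}=-\lim_{T\to\infty}\frac{U(T)}{2T\,C(T)^2}.
\label{a0}
\end{equation}
This is the standard relation between Euclidean correlators and
threshold scattering~\cite{Luscher,MT,BH}. Its normalization is
easily seen in a periodic box of side $L$. There the connected
correlator of $(L^{-3/2}\sum_{\bf x}X)^2$ is $2C^2+U/L^3$, and the
lowest two-particle level is $2m+4\pi a_0/(mL^3)+O(L^{-4})$.
Comparing the terms of order $T/L^3$ gives eq.~(\ref{a0}). As
usual, the kinetic mass has been identified with $m$, from which
it differs by a lattice artifact. For identical particles
\begin{equation}
{\cal M}=-32\pi ma_0,\qquad \sigma=8\pi a_0^2 .
\end{equation}
As a check, first-order perturbation theory gives
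$U\simeq-6\eta Tz^4e^{-2mT}$ with $z\simeq1/(2m)$, and hence
${\cal M}=-6\eta$.

Our main result, with $\Lambda$ restored, is that for every $\eta$
\begin{equation}
0\le ma_0\le\frac3\pi\,f(m/\Lambda),
\label{main}
\end{equation}
where
\begin{equation}
f(\epsilon)=\frac{\epsilon^2}{48}\coth^2\frac\epsilon2\,
(3+\cosh\epsilon)(2+\cosh\epsilon)
=1+\frac{11}{24}\epsilon^2+\cdots .
\end{equation}
The correction is small: $f(0.1)=1.005$ and $f(0.5)=1.12$.

The reason for the bound is geometrical. Each particle traces out
a connected cluster in spacetime, and two particles interact only
if their clusters meet. The infrared bound limits how dense a
cluster can be. Moreover, one cluster must reach the other through
its surface, and a large connected set exposes at most six of the
eight links per site. The next two sections make this precise.

\section{Random currents}
\label{sec:currents}

We begin with a finite system of Ising spins $s_i=\pm1$ with
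weight $\exp\sum_{i<j}K_{ij}s_is_j$ and arbitrary $K_{ij}\ge0$.
We write $\langle s_ks_l\rangle_{\setminus D}$ for the correlation
after a set $D$ of spins has been deleted, and set it to zero if
$k$ or $l$ is in $D$. By Griffiths' inequality~\cite{Griffiths} it
can only decrease as $D$ grows.

A current $n$ is a graph with $n_{ij}=0,1,2,\ldots$ lines between
$i$ and $j$. Its weight is
$W(n)=\prod_{i<j}K_{ij}^{n_{ij}}/n_{ij}!$, and its sources
$\partial n$ are the spins at which an odd number of lines end. In
a list of sources, repeated labels cancel in pairs. Define
\begin{equation}
[F]_{I,J}={\cal Z}^{-2}\sum_{\partial n_1=I,\ \partial n_2=J}
W(n_1)W(n_2)\,F(n_1+n_2),\qquad
{\cal Z}=\sum_{\partial n=\emptyset}W(n).
\end{equation}
Expanding the Boltzmann factor shows that
$[1]_{I,J}=\langle\prod_{i\in I}s_i\rangle
\langle\prod_{j\in J}s_j\rangle$. The switching
lemma~\cite{GHS,Aiz} states that
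\begin{equation}
[F]_{I,kl}=[F\,{\bf 1}(k\leftrightarrow l)]_{Ikl,\emptyset},
\label{switch}
\end{equation}
where $k\leftrightarrow l$ means that $k$ and $l$ are connected in
$n_1+n_2$. Let ${\cal C}_i$ be the set of spins connected to $i$.
We need three consequences of eq.~(\ref{switch}). Versions of all
three are known~\cite{Aiz,ADC,SL}, and we derive them in the form
we shall use.

The first is Aizenman's formula for the four-point function. By
eq.~(\ref{switch}), $\langle s_is_j\rangle\langle s_ks_l\rangle
=[{\bf 1}(i\leftrightarrow j)]_{ijkl,\emptyset}$, and similarly
for the other two pairings. Each cluster contains an even number
of sources, so $i$ is connected to one or to all three of $j,k,l$.
Subtracting the three pairings from $[1]_{ijkl,\emptyset}$
therefore leaves $-2$ times the weight with which all four are
connected. Switching once more, this is
$-2[{\bf 1}(i\leftrightarrow k)]_{ij,kl}$. In the complementary
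event, fix ${\cal C}_i$ and the currents inside it. The sum over
$n_2$ outside ${\cal C}_i$ is then
$\langle s_ks_l\rangle_{\setminus{\cal C}_i}$ times the same sum
without sources. Thus
\begin{equation}
-\langle s_is_js_ks_l\rangle_{\rm conn}
=2\big[\langle s_ks_l\rangle
-\langle s_ks_l\rangle_{\setminus{\cal C}_i}\big]_{ij,\emptyset}
\ \ge0 .
\label{four}
\end{equation}
The sign is Lebowitz's inequality~\cite{Lebowitz}.

The second limits the weight with which a cluster enters a given
set $D$. For $i\notin D$,
\begin{equation}
[{\bf 1}({\cal C}_i\cap D\ne\emptyset)]_{ij,\emptyset}\le
\sum_{i'\notin D,\ j'\in D}
\langle s_is_{i'}\rangle K_{i'j'}\langle s_{j'}s_j\rangle .
\label{enter}
\end{equation}
To prove it, sum first over the ways of splitting $n=n_1+n_2$. A
graph with $\ell(n)$ independent loops has $2^{\ell(n)}$ subgraphs
without sources, so
\begin{equation}
[F]_{I,\emptyset}={\cal Z}^{-2}\sum_{\partial n=I}
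2^{\ell(n)}W(n)F(n).
\end{equation}
Consider the spins that can be reached from $i$ in $n$ without
visiting $D$. Call the lines leaving this set entrances. Each runs
from some $i'\notin D$ to some $j'\in D$, and there is at least
one if ${\cal C}_i$ meets $D$. Let $n'$ be $n$ with one entrance
removed. If there is only one entrance, it lies on no loop and
$\ell(n')=\ell(n)$. If there are two or more, each has
$\ell(n')\ge\ell(n)-1$. In either case
\begin{equation}
2^{\ell(n)}\le\sum_{\rm entrances}2^{\ell(n')} .
\end{equation}
The graph $n'$ has sources $iji'j'$ and still connects $i$ to
$i'$. The $n_{i'j'}$ parallel lines all give the same $n'$, and
$n_{i'j'}W(n)=K_{i'j'}W(n')$. The left side of eq.~(\ref{enter})
is therefore at most
$\sum K_{i'j'}[{\bf 1}(i\leftrightarrow i')]_{iji'j',\emptyset}$,
which equals the right side by eq.~(\ref{switch}).

The third limits the effect of deleting $D$. Let $R\supseteq D$ be
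the set of spins connected to $D$. Fixing $R$ and summing over the
currents outside it, we find
\begin{equation}
[{\bf 1}({\cal C}_k\cap D=\emptyset)]_{kl,\emptyset}
=\big[\langle s_ks_l\rangle_{\setminus R}\big]_{\emptyset,\emptyset}
\le\langle s_ks_l\rangle_{\setminus D}.
\end{equation}
Adding eq.~(\ref{enter}), with $k,l$ in place of $i,j$, gives for
$k\notin D$
\begin{equation}
\langle s_ks_l\rangle-\langle s_ks_l\rangle_{\setminus D}\le
\sum_{k'\notin D,\ l'\in D}
\langle s_ks_{k'}\rangle K_{k'l'}\langle s_{l'}s_l\rangle .
\label{delete}
\end{equation}

\bigskip

We now return to the field $X$, in a finite box with free boundary
conditions. Place at each site a block $B_x$ of spins and set
$X_x=q\sum_{i\in B_x}s_i$. The hopping term of eq.~(\ref{action})
becomes a coupling $K_{ij}=q^2$ between spins in neighboring
blocks. Simon and Griffiths~\cite{SG} showed that $q$ and a
ferromagnetic coupling within the blocks can be chosen so that, as
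the blocks grow, the correlation functions converge to those of
eq.~(\ref{action}). This holds for any $\eta>0$ and $m_0^2$. For
$\eta=\infty$ one spin per block suffices.

Let $A({\cal C})$ be the set of sites whose blocks meet a cluster
${\cal C}$, and define
\begin{equation}
p(A)=q^2\sum_{i\in B_{x_1},\ j\in B_{x_2}}
[{\bf 1}(A({\cal C}_i)=A)]_{ij,\emptyset}\ \ge0 .
\end{equation}
This vanishes unless $A$ is a connected set of sites containing
$x_1$. Write $y\sim x$ for nearest neighbors. From the definition,
and from eq.~(\ref{enter}) with $D=B_x$,
\begin{equation}
\sum_Ap(A)=G(x_1,x_2),\qquad
\sum_{A\ni x}p(A)\le\sum_{y\sim x}G(x_1,y)G(x,x_2)
\quad(x\ne x_1).
\label{density}
\end{equation}
In eq.~(\ref{four}), enlarge ${\cal C}_i$ to the union $D$ of the
blocks it meets, which can only increase the right side. Use
eq.~(\ref{delete}) if $k\notin D$, and keep
$\langle s_ks_l\rangle$ otherwise. Summing $i,j,k,l$ over the
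blocks at $x_1,\ldots,x_4$, we obtain
\begin{equation}
0\le-G_4\le2\sum_Ap(A)\Big\{{\bf 1}(x_3\in A)\,G(x_3,x_4)
+\sum_{\substack{x\in A,\ y\notin A\\ y\sim x}}
G(x_3,y)G(x,x_4)\Big\}.
\label{surface}
\end{equation}
There are finitely many sets $A$, so the $p(A)$ converge along a
subsequence as the blocks grow. Hence eqs.~(\ref{density})
and~(\ref{surface}) hold for the action~(\ref{action}) itself. The
coupling $\eta$ appears in neither.

\section{Scattering length}
\label{sec:length}

By Griffiths' inequality, $G$ in the box is at most its
infinite-volume value, which we use in all upper bounds from now
on. Sum eq.~(\ref{surface}) over $x_3$ at time $0$ and $x_4$ at
time $T$. A directed link $y\to x$ then carries the weight
$C(y^0)C(T-x^0)$. The eight links that end at a site at time $t$
have total weight
\begin{equation}
h(t)=[\,6C(t)+C(t-1)+C(t+1)\,]\,C(T-t).
\end{equation}

Only links that come from outside $A$ contribute. Since $A$ is
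connected, it has a spanning tree rooted at $x_1$. Each site
$x\ne x_1$ of $A$ has a parent $x'$ in the tree, and neither
$x'\to x$ nor $x\to x'$ comes from outside. Different sites give
different pairs of links. For $x$ at time $t$ the pair has weight
at least
\begin{equation}
d(t)=\min_{t'=t,\,t\pm1}\,[\,C(t')C(T-t)+C(t)C(T-t')\,],
\end{equation}
and the choice $t'=t$ shows that $d(t)\le h(t)$. The summed braces
in eq.~(\ref{surface}) are therefore at most
\begin{equation}
C(T)\sum_{x\in A}{\bf 1}(x^0=0)+h(0)
+\sum_{x\in A,\ x\ne x_1}[\,h(x^0)-d(x^0)\,].
\label{braces}
\end{equation}

Now sum over $A$, and over $x_2$ at time $T$. By
eq.~(\ref{density}), the total weight of the sets $A$ is at most
$C(T)$, and the weighted number of their sites at time $t$, other
than $x_1$, is at most $h(t)$. Every term in eq.~(\ref{braces}) is
non-negative, so
\begin{equation}
0\le-U(T)\le2C(T)^2+4h(0)C(T)
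+2\sum_{t=-\infty}^{\infty}h(t)\,[\,h(t)-d(t)\,].
\label{exact}
\end{equation}
The right side does not depend on the box. Since $-G_4\ge0$,
Fatou's lemma carries the inequality to infinite volume.

It remains to let $T$ grow. The first two terms are constants
times $C(T)^2$ and drop out of eq.~(\ref{a0}). Because
$C(t)\le C(0)e^{-m|t|}$, the summand multiplied by $e^{2mT}$ is
uniformly bounded for $0\le t\le T$ and falls exponentially
outside that interval. When $t$ and $T-t$ are both large,
\begin{equation}
e^{mT}h(t)\to(6+2\cosh m)\,z^2,\qquad
e^{mT}d(t)\to\min(2,\,2\cosh m)\,z^2=2z^2 .
\end{equation}
These limits fix the coefficient of $T$ in the sum. Using
$e^{mT}C(T)\to z$, we find
\begin{equation}
0\le\frac{4\pi a_0}m\le(6+2\cosh m)(4+2\cosh m)\,z^2 .
\end{equation}
Inserting eq.~(\ref{ir}) gives eq.~(\ref{main}), and with it
eq.~(\ref{headline}).

Dropping $d(t)$ amounts to using the ordinary tree-graph
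inequality, and would give $128$ in place of $96$. The
connectedness of $A$ thus lowers the bound on $\sigma$ by a factor
$9/16$.

\section{Many phantoms}
\label{sec:many}

The correlation inequalities used above are not available for the
general potential~(\ref{general}), so here we make a weaker kind
of statement. We use tree-level amplitudes and matching, with
one-loop running. Suppose there are $N$ light phantoms, with
physical masses $m_a$ of order $\bar m$. Suppose that their
quartic potential at the scale $\bar m$ is non-negative, and that
the couplings stay finite up to $\Lambda$. Any number of much
heavier scalars, the Higgs among them, may enter on the way.
Define
\begin{equation}
g_*=\frac{16\pi^2}{3\ln(\Lambda/\bar m)} .
\end{equation}
For one field, $|{\cal M}|\le g_*$ is the familiar Landau pole
bound~\cite{LW,Gond}. We claim that for any $N$ and any pattern of
couplings, the threshold cross section for $X_aX_b\to X_aX_b$
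obeys
\begin{equation}
\sigma_{ab}\le\frac{g_*^2}{128\pi m_am_b}.
\label{many}
\end{equation}
A single field saturates this, so the constant is optimal.

Singlets without Yukawa couplings run according to~\cite{CEL}
\begin{equation}
16\pi^2\frac{d\lambda_{abcd}}{d\ln\mu}=
\lambda_{abef}\lambda_{efcd}+\lambda_{acef}\lambda_{efbd}
+\lambda_{adef}\lambda_{efbc},
\end{equation}
where $e,f$ range over all real scalars lighter than $\mu$. Take a
fixed positive semidefinite matrix $P$ on the light fields, with
${\rm Tr}\,P^2=1$, and let $F(P)=\lambda_{abcd}P_{ab}P_{cd}$. With
$(L^{ef})_{ab}=\lambda_{abef}$ we have
\begin{equation}
16\pi^2\frac{dF}{d\ln\mu}=\sum_{e,f}({\rm Tr}\,PL^{ef})^2
+2\sum_{e,f}{\rm Tr}\big[(P^{1/2}L^{ef}P^{1/2})^2\big].
\end{equation}
The first term is at least $F^2$ by the Schwarz inequality. The
second is non-negative, and is twice the first if $P$ has rank
one.

Thresholds act in the same direction. Integrating out a scalar $H$
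of mass $M$, coupled through $\frac12\kappa_{ab}X_aX_bH$, lowers
$F$ by
$[({\rm Tr}\,P\kappa)^2+2\,{\rm Tr}(P\kappa P\kappa)]/M^2\ge0$.
So $F$ can only jump upward as $\mu$ increases. If $F>0$ at
$\bar m$, then $1/F$ falls by at least $1/(16\pi^2)$ per unit of
$\ln\mu$, or three times that for rank one, and it must stay
positive up to $\Lambda$. Also, $F/8$ is the average of the
quartic potential over a Gaussian of covariance $P$, so $F\ge0$.
At the scale $\bar m$ we conclude that
\begin{equation}
0\le F(P)\le3g_*,\qquad
F(P)\le g_*\ \ \mbox{for $P$ of rank one}.
\label{cone}
\end{equation}

Projecting on $X_a$ gives $0\le\lambda_{aaaa}\le g_*$, which is
eq.~(\ref{many}) for $a=b$. For $a\ne b$, averaging over the two
projections on $(X_a\pm X_b)/\sqrt2$ gives
\begin{equation}
0\le\frac14(\lambda_{aaaa}+6\lambda_{aabb}+\lambda_{bbbb})\le g_*,
\end{equation}
with no sum on indices. Hence
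$-g_*/3\le\lambda_{aabb}\le2g_*/3$. The cross section
$\lambda_{aabb}^2/[16\pi(m_a+m_b)^2]$ is then at most $8/9$ of the
right side of eq.~(\ref{many}), and the claim follows.

One might still hope to gain from the many final states of a
degenerate multiplet, for which the total cross section is
$\sum_{c,d}\lambda_{abcd}^2/(128\pi m^2)$. Any symmetric matrix of
unit norm is $P-Q$, with $P,Q$ positive semidefinite and $PQ=0$.
As $F$ is a quadratic form,
\begin{equation}
F(P-Q)=2F(P)+2F(Q)-F(P+Q),
\end{equation}
and by eq.~(\ref{cone}) this lies between $-3g_*$ and $6g_*$. Thus
$\lambda$, acting on symmetric matrices, has norm at most $6g_*$.
It follows that
\begin{equation}
\sigma_{\rm total}\le36\,\frac{g_*^2}{128\pi m^2}
\label{total}
\end{equation}
for every initial pair, however large $N$ may be. We have not
tried to optimize the factor $36$.

\section{Numbers}
\label{sec:numbers}

For one phantom, eq.~(\ref{main}) reads
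\begin{equation}
\frac\sigma m\le5.0\times10^{-3}\,f^2
\left(\frac{\mbox{GeV}}m\right)^3\mbox{cm}^2/\mbox{g},
\end{equation}
or equivalently
\begin{equation}
m\le0.171\,f^{2/3}
\left(\frac{1\ \mbox{cm}^2/\mbox{g}}{\sigma/m}\right)^{1/3}
\mbox{GeV}.
\label{mass}
\end{equation}
At the benchmark of Ref.~\cite{CWZ} this is $0.21$ GeV, against
$0.29$ GeV from the weakly coupled bootstrap and $12$ GeV from
unitarity. At fixed mass the allowed cross section is $2.7$ times
smaller than that of Ref.~\cite{CWZ}. It is $3.2$ times smaller
than the S-matrix bound for repulsive scattering~\cite{LM,Paulos}.
Those results cover a wider class of theories, and the gain here
comes from using the action of the model.

The Higgs coupling, treated at lowest order, does not change these
numbers. Write it as $\frac12\kappa HX^2$. A light phantom gives
$\Gamma(H\to XX)=\kappa^2/(32\pi m_H)$, and the limit of $0.107$
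on the invisible branching ratio~\cite{ATLAS} requires
$\kappa<2.5$ GeV. Higgs exchange then contributes
$3\kappa^2/m_H^2\lesssim10^{-3}$ to ${\cal M}$.

At the thermal point $m\simeq m_H/2$ of Ref.~\cite{HZ}, the
self-coupling yields
$\sigma/m<3\times10^{-8}\ \mbox{cm}^2/\mbox{g}$ for any $\eta$ and
any $\Lambda\ge2m$. This is seven orders of magnitude below the
range sought there. Higgs exchange is at most about
$\kappa^2/(m_H\Gamma_H)$, even on the pole. To reach
$0.1\ \mbox{cm}^2/\mbox{g}$ it would need
$\kappa\gtrsim300$ GeV, far above what direct searches
allow~\cite{Cline}. A collisional phantom must therefore be light,
in which case its abundance can come from
freeze-in~\cite{McD,Campbell}.

For many phantoms of equal mass, take $\Lambda=1$ TeV and
$\sigma/m=1\ \mbox{cm}^2/\mbox{g}$. Equation~(\ref{many}) then
gives $m\lesssim24$ MeV for any $N$. Counting all final states
through eq.~(\ref{total}) gives $m\lesssim85$ MeV.

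We end with the scope of these statements. Equation~(\ref{exact})
is an exact inequality of the lattice theory. Equation~(\ref{main})
follows from it given a one-particle pole and the standard
relation~(\ref{a0}), and it concerns the cross section at
threshold, as do Refs.~\cite{HZ,CWZ}. We do not expect the
constant $96$ to be optimal. The tree-level unitarity criterion
$|{\cal M}|<16\pi$~\cite{Campbell} and the estimates of
Ref.~\cite{LW} are smaller, although neither is a proved bound at
strong coupling. The results of Sec.~\ref{sec:many} hold at one
loop only. Within these limits, neither strong coupling nor a
multitude of phantoms gives collisional dark matter at the weak
scale. That calls for an ingredient of another kind, such as a
light mediator or a resonance~\cite{TY}.

\begin{thebibliography}{99}

\bibitem{SS} D. N. Spergel and P. J. Steinhardt, Phys. Rev. Lett.
{\bf 84}, 3760 (2000).

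\bibitem{TY} S. Tulin and H.-B. Yu, Phys. Rep. {\bf 730}, 1
(2018).

\bibitem{SZ} V. Silveira and A. Zee, Phys. Lett. B {\bf 161}, 136
(1985).

\bibitem{Bento} M. C. Bento, O. Bertolami, R. Rosenfeld, and
L. Teodoro, Phys. Rev. D {\bf 62}, 041302(R) (2000).

\bibitem{BPV} C. P. Burgess, M. Pospelov, and T. ter Veldhuis,
Nucl. Phys. B {\bf 619}, 709 (2001).

\bibitem{HZ} D. E. Holz and A. Zee, Phys. Lett. B {\bf 517}, 239
(2001).

\bibitem{McD} J. McDonald, Phys. Rev. Lett. {\bf 88}, 091304
(2002).

\bibitem{Campbell} R. Campbell, S. Godfrey, H. E. Logan,
A. D. Peterson, and A. Poulin, Phys. Rev. D {\bf 92}, 055031
(2015).

\bibitem{Hui} L. Hui, Phys. Rev. Lett. {\bf 86}, 3467 (2001).

\bibitem{CWZ} Q. Chen, Z.-H. Wang, and S.-Y. Zhou,
arXiv:2607.13141.

\bibitem{LM} C. Lopez and G. Mennessier, Phys. Lett. B {\bf 58},
437 (1975); I. Caprini and P. Dita, J. Phys. A {\bf 13}, 1265
(1980).

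\bibitem{Paulos} M. F. Paulos, J. Penedones, J. Toledo,
B. C. van Rees, and P. Vieira, JHEP {\bf 12}, 040 (2019).

\bibitem{GJ} J. Glimm and A. Jaffe, Ann. Inst. H. Poincar\'e A
{\bf 22}, 97 (1975).

\bibitem{Aiz} M. Aizenman, Commun. Math. Phys. {\bf 86}, 1 (1982).

\bibitem{Fro} J. Fr\"ohlich, Nucl. Phys. B {\bf 200}, 281 (1982).

\bibitem{ADC} M. Aizenman and H. Duminil-Copin, Ann. Math.
{\bf 194}, 163 (2021).

\bibitem{LW} M. L\"uscher and P. Weisz, Nucl. Phys. B {\bf 290},
25 (1987).

\bibitem{GPS} R. Gupta, A. Patel, and S. R. Sharpe, Phys. Rev. D
{\bf 48}, 388 (1993).

\bibitem{FSS} J. Fr\"ohlich, B. Simon, and T. Spencer, Commun.
Math. Phys. {\bf 50}, 79 (1976).

\bibitem{Luscher} M. L\"uscher, Commun. Math. Phys. {\bf 105}, 153
(1986).

\bibitem{MT} L. Maiani and M. Testa, Phys. Lett. B {\bf 245}, 585
(1990).

\bibitem{BH} M. Bruno and M. T. Hansen, JHEP {\bf 06}, 043 (2021).

\bibitem{Griffiths} R. B. Griffiths, J. Math. Phys. {\bf 8}, 478
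(1967).

\bibitem{GHS} R. B. Griffiths, C. A. Hurst, and S. Sherman,
J. Math. Phys. {\bf 11}, 790 (1970).

\bibitem{SL} B. Simon, Commun. Math. Phys. {\bf 77}, 111 (1980);
E. H. Lieb, Commun. Math. Phys. {\bf 77}, 127 (1980).

\bibitem{Lebowitz} J. L. Lebowitz, Commun. Math. Phys. {\bf 35},
87 (1974).

\bibitem{SG} B. Simon and R. B. Griffiths, Commun. Math. Phys.
{\bf 33}, 145 (1973).

\bibitem{Gond} M. Gonderinger, Y. Li, H. Patel, and
M. J. Ramsey-Musolf, JHEP {\bf 01}, 053 (2010).

\bibitem{CEL} T. P. Cheng, E. Eichten, and L.-F. Li, Phys. Rev. D
{\bf 9}, 2259 (1974).

\bibitem{ATLAS} ATLAS Collaboration, Phys. Lett. B {\bf 842},
137963 (2023).

\bibitem{Cline} J. M. Cline, K. Kainulainen, P. Scott, and
C. Weniger, Phys. Rev. D {\bf 88}, 055025 (2013).

\end{thebibliography}

\end{document}
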